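\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S^{n-1}}
\newcommand{\bo}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ps}{{p^\#}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gl}{\operatorname{GL}}

\title[Affine trace inequality on convex hypersurfaces]{The sharp affine Sobolev trace inequality on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, Secondary 52A40, 53A15}
\keywords{Sobolev trace inequality, affine surface area, affine Sobolev inequalities, $L_p$ Busemann-Petty centroid inequality, mass transport}

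\begin{document}

\begin{abstract}
We prove a sharp Sobolev trace inequality that holds on the boundary of every convex set in $\R^n$ and is invariant under the full affine group. The boundary carries its affine surface area measure, and the gradient is measured by the affine $L^p$ energy of the exterior. We find all cases of equality. For $1<p<\frac{n+1}2$ the only extremal hypersurfaces are ellipsoids, and at $p=\frac{n+1}2$ paraboloids appear. For larger $p$ the same inequality holds for balanced traces and fails in general. The sharp inequality is new even with the Euclidean norm of the gradient.
\end{abstract}

\maketitle

\section{Introduction and statements}

For $1<p<n$, the sharp Sobolev trace inequality on the half-space reads
\begin{equation}\label{classical}
\|f\|_{L^{\ps}(\partial\R^n_+)}\le \mathcal K_{n,p}\,\|\nabla f\|_{L^p(\R^n_+)},\qquad \ps=\frac{p(n-1)}{n-p}.
\end{equation}
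For $p=2$ the best constant and the extremals were found by Escobar \cite{Es} and Beckner \cite{Be}. Nazaret \cite{Na} obtained the best constant for every $p$ and every norm by mass transport. Maggi and Neumayer \cite{MN} proved that the extremals of \eqref{classical} are the multiples of $|x-x_0|^{-\frac{n-p}{p-1}}$ with $x_0$ outside the closed half-space. A sharp stability estimate was recently obtained in \cite{MZZ}.

Zhang \cite{Z} and Lutwak, Yang and Zhang \cite{LYZ2} discovered that the gradient norm in the sharp Sobolev inequality on $\R^n$ can be replaced by a smaller, affine invariant energy; see \cite{FLY} for the stability theory. Haddad, Jim\'enez and Montenegro \cite{HJM} showed how to derive such inequalities from the $L_p$ Busemann-Petty centroid inequality. With that method De N\'apoli, Haddad, Jim\'enez and Montenegro \cite{DHJM} proved a sharp affine version of \eqref{classical}, and Nguyen \cite{Ng} extended it to Gagliardo-Nirenberg trace inequalities and classified the extremals.

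These affine trace inequalities need a flat boundary and a distinguished transversal direction. They are invariant under the linear maps that preserve both. To obtain invariance under the whole affine group, one has to let the hypersurface move together with the function, and to give it an invariant measure. On convex hypersurfaces the canonical choice is Blaschke's affine surface area measure \cite{SW,Lu,Hu1,LR}. It is also the measure for which Fourier restriction estimates are uniform over convex plane curves \cite{Sj}.

In this paper we prove the sharp trace inequality for this measure. Both the function and the convex set are arbitrary, so the result is at once a Sobolev inequality and an affine isoperimetric inequality. Sharp inequalities outside convex sets are known for the relative perimeter \cite{CGR} and for capillary energies \cite{FJMP,An}, and capillary Sobolev inequalities are studied in \cite{CL}. In those results the extremal obstacle is a half-space. Here a hyperplane has zero measure, and the extremal hypersurfaces are curved.

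We now fix the notation needed for the statements. Let $\mathcal C^n$ be the class of closed convex sets $C\neq\R^n$ with non-empty interior. They may be unbounded, and no smoothness is assumed. We write $C^c=\R^n\setminus C$, and $\Hh$ for the $(n-1)$-dimensional Hausdorff measure. The outer unit normal $\nu_C$ and the Gauss curvature $\kappa_C$ exist $\Hh$-almost everywhere on $\partial C$. The affine surface area measure is
\[
d\Omega_C=\kappa_C^{\frac1{n+1}}\,d\Hh .
\]
Let $\dot W^{1,p}(C^c)$ be the space of functions $f\in L^{p^*}(C^c)$, $p^*=\frac{np}{n-p}$, with $\nabla f\in L^p(C^c)$. Their affine energy is
\[
\E_p(f)=\gamma_{n,p}^{-\frac1p}\left(\frac1{n\omega_n}\int_{\s}\|\xi\cdot\nabla f\|_{L^p(C^c)}^{-n}\,d\xi\right)^{-\frac1n},
\qquad \gamma_{n,p}=\frac1{n\omega_n}\int_{\s}|\xi_1|^p\,d\xi ,
\]
where $\omega_n$ is the volume of the unit ball $\bo$. By Jensen's inequality,
\begin{equation}\label{jensen}
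\E_p(f)\le\|\nabla f\|_{L^p(C^c)} .
\end{equation}

The $L^2$ case of our result is the following.

\begin{theorem}\label{thm2}
Let $n\ge3$. For every $C\in\mathcal C^n$ and $f\in\dot W^{1,2}(C^c)$,
\[
\left(\int_{\partial C}|f|^{\frac{2n(n-1)}{(n+1)(n-2)}}\,d\Omega_C\right)^{\frac{(n+1)(n-2)}{n(n-1)}}\le\frac{(n\omega_n)^{-\frac2{n(n-1)}}}{n-2}\;\E_2(f)^2 .
\]
If $n\ge4$ and $f\neq0$, equality holds if, and only if,
\[
C=\{x:|T(x-x_0)|\le1\},\qquad f(x)=\lambda\,|T(x-x_0)|^{2-n}
\]
for some $\lambda\ne0$, $x_0\in\R^n$ and $T\in\gl_n$.
\end{theorem}

Dimension three is exceptional. By \eqref{jensen}, every convex surface in $\R^3$ satisfies
\[
\left(\int_{\partial C}|f|^3\kappa_C^{1/4}\,d\Hh\right)^{2/3}\le(4\pi)^{-1/3}\int_{C^c}|\nabla f|^2\,dx .
\]
Here equality holds not only for spheres, but for all prolate spheroids and paraboloids of revolution, with $f$ the reciprocal of the distance to a focus.

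Theorem \ref{thm2} is contained in an $L^p$ statement that explains this exception. Throughout the paper we put
\[
a=\frac{n-p}{p-1},\qquad r=\frac n{n+1}\,\ps,\qquad \|f\|_r=\left(\int_{\partial C}|f|^r\,d\Omega_C\right)^{\frac1r}.
\]
We call $f$ \emph{balanced} if $\int_{\partial C}|f|^{\ps}\nu_C\,d\Hh=0$. This integral always converges absolutely, by Theorem \ref{key} below.

\begin{theorem}\label{thmp}
Let $1<p<n$, $C\in\mathcal C^n$ and $f\in\dot W^{1,p}(C^c)$. If $p>\frac{n+1}2$, assume that $f$ is balanced. Then
\begin{equation}\label{main}
\|f\|_r\le\A_{n,p}\,\E_p(f),\qquad \A_{n,p}=\left(\frac{p-1}{n-p}\right)^{\frac{p-1}p}(n\omega_n)^{\frac1r-\frac1p}.
\end{equation}
For $f\ne0$, equality holds if, and only if,
\begin{equation}\label{extremals}
C=\{x:|T(x-x_0)|+v\cdot T(x-x_0)\le1\},\qquad f(x)=\lambda\,|T(x-x_0)|^{-a},
\end{equation}
where $\lambda\ne0$, $x_0\in\R^n$, $T\in\gl_n$, and
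\[
v=0\ \text{ if }p\ne\tfrac{n+1}2,\qquad |v|\le1\ \text{ if }p=\tfrac{n+1}2 .
\]
If $p>\frac{n+1}2$, then \eqref{main} fails for some unbalanced $f$, but it holds for all $f$ after the constant is multiplied by $2^{\frac{1-a}{n+a}}<2^{\frac1n}$.
\end{theorem}

If an affine map with determinant $\Delta$ is applied to the pair $(C,f)$, both sides of \eqref{main} are multiplied by $|\Delta|^{\frac{n-p}{np}}$, and balanced functions remain balanced. In particular, $r$ is the only possible exponent.

When the gradient is measured in a fixed norm, we can identify the best constant for all $1<p<n$ with no balancing condition. Let $\M$ be the class of compact convex sets $M\ne\{0\}$ that contain the origin. We write $h_M$ for the support function, $\|\cdot\|_M$ for the gauge and $M^\circ$ for the polar set. For a convex body $K$ with $0\in\inte K$, put
\[
J_K(M)=\vol(M)^{\frac1n}\left(\int_Kh_M(y)^a\,dy\right)^{-\frac1a},\qquad b=\big(a^{n-1}(n+a)\big)^{-\frac1a}.
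\]

\begin{theorem}\label{thmnorm}
Let $1<p<n$ and let $K$ be a convex body with $0\in\inte K$. Then $J_K$ attains its maximum $\Lambda_K$ on $\M$. For every $C\in\mathcal C^n$ and every non-negative $f\in\dot W^{1,p}(C^c)$,
\begin{equation}\label{norm}
\|f\|_r^{\ps}\le n^{\frac1n}\,b\,\Lambda_K\left(\int_{C^c}h_K(-\nabla f)^p\,dx\right)^{\ps/p}.
\end{equation}
Equality holds if $C=x_0+M^\circ$ and $f=\lambda\|x-x_0\|_K^{-a}$, where $\lambda>0$ and $M$ maximizes $J_K$. For $K=\bo$ there are no other non-zero extremals. If in addition $p>\frac{n+1}2$, every extremal set $C$ is unbounded.
\end{theorem}

The main step, Theorem \ref{key}, is a trace inequality that is sharp on each individual convex set. To prove it we approximate $C$ by a polytope and cut its exterior into convex cells along the hyperplanes of the facets. We cut a model space by parallel hyperplanes, placed so that each model cell receives the same share of the energy, and then transport each cell separately. Matching parallel cuts go back to the proof of the Brunn-Minkowski inequality by Hadwiger and Ohmann \cite{HO}, and the estimate in a single cell is the argument of \cite{CNV,Na}. The positions of the cuts define a convex set $M$ that depends on $f$. The Blaschke-Santal\'o inequality gives a bound that does not depend on $M$, and the method of \cite{HJM,DHJM} then yields the affine energy.

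Section \ref{sec:pre} collects the facts on convex sets that we use. Section \ref{sec:lem} contains Theorem \ref{key} and five lemmas, from which Theorems \ref{thmp} and \ref{thmnorm} are deduced in Section \ref{sec:proof}. Consequences are discussed in Section \ref{sec:end}. The appendix contains the variational computation which shows that the constant in \eqref{norm} is attained.

\section{Preliminaries on convex bodies}\label{sec:pre}

Our general reference is \cite{Sch}. A convex body is a compact convex set with non-empty interior. For a closed convex set $M$ containing the origin,
\[
h_M(y)=\sup_{z\in M}y\cdot z,\qquad \|u\|_M=\inf\{t>0:u\in tM\},\qquad M^\circ=\{h_M\le1\}.
\]
The values $+\infty$ are allowed, and $0\cdot\infty=0$. One has $\|\cdot\|_M=h_{M^\circ}$ and $h_M=\|\cdot\|_{M^\circ}$. Polarity is a bijection between $\M$ and the sets $C\in\mathcal C^n$ with $0\in\inte C$. For $M\in\M$,
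\[
n\vol(M)=\int_{\s}\|u\|_M^{-n}\,du,
\]
and $M^\circ$ is bounded exactly when $0\in\inte M$. If $C=M^\circ$ and $G\ge0$ is homogeneous of degree $-n$, radial projection gives
\begin{equation}\label{radial}
\int_{\partial C}G\,h_C(\nu_C)\,d\Hh=\int_{\s\cap\{h_M>0\}}G\,du .
\end{equation}

For $C\in\mathcal C^n$ and a Borel set $\beta\subset\partial C$, let $N(\beta)\subset\s$ be the set of outer unit normals of $C$ at points of $\beta$. Then $\beta\mapsto\Hh(N(\beta))$ is a measure, and its absolutely continuous part has density $\kappa_C$ with respect to $\Hh$; see \cite{Hu2}. Hence, for every Borel function $g\ge0$,
\begin{equation}\label{gauss}
\int_{\partial C}g(\nu_C)\,\kappa_C\,d\Hh\le\int_{\s}g\,du .
\end{equation}
The unit vectors that are outer normals at more than one point form a null set. Under an affine map with determinant $\Delta$, the measure $\Omega_C$ is multiplied by $|\Delta|^{\frac{n-1}{n+1}}$; see \cite{Hu1}. If convex bodies $P_k$ converge to a convex body $P$, then
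\begin{equation}\label{weak}
\int_{\partial P_k}g(x,\nu_{P_k})\,d\Hh\longrightarrow\int_{\partial P}g(x,\nu_P)\,d\Hh
\end{equation}
for every continuous $g$, by the weak continuity of support measures \cite[Section 4.2]{Sch}.

We use two affine inequalities. The Blaschke-Santal\'o inequality says that each convex body $L$ has an interior point $s$ with
\begin{equation}\label{BS}
\vol(L)\vol((L-s)^\circ)\le\omega_n^2 ,
\end{equation}
and that $s=0$ will do if $L=-L$. The $L_p$ centroid body of a symmetric convex body $Q$ is defined by
\[
h_{\Gamma_pQ}(y)^p=\frac{n+p}{n\gamma_{n,p}\vol(Q)}\int_Q|y\cdot z|^p\,dz .
\]
It is an ellipsoid if $Q$ is one. The $L_p$ Busemann-Petty centroid inequality of \cite{LYZ1} states that
\begin{equation}\label{BP}
\vol(\Gamma_pQ)\ge\vol(Q),
\end{equation}
with equality only when $Q$ is an ellipsoid.

Finally, $\partial C$ is locally a Lipschitz graph, so functions in $\dot W^{1,p}(C^c)$ have traces in $L^p_{\rm loc}(\partial C)$. By cutting off, extending locally and mollifying, a non-negative $f\in\dot W^{1,p}(C^c)$ can be approximated in $\dot W^{1,p}(C^c)$ by non-negative Lipschitz functions with compact support in $\R^n$. Along a subsequence the traces converge almost everywhere.

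\section{Fundamental lemmas}\label{sec:lem}

In this section $1<p<n$, $q=\frac p{p-1}$, and $K$ is a convex body with $0\in\inte K$. We shall use the identities
\[
\ps=\frac{n+a}a,\quad \frac{\ps}p=1+\frac1a,\quad n+a=q(n-1)=p(a+1),\quad q(\ps-1)=p^* .
\]
Note that $a\ge1$ exactly when $p\le\frac{n+1}2$. For a non-negative function $f$, an open set $U$ and $M\in\M$, put
\[
D(U)=\int_Uh_K(-\nabla f)^p\,dx,\qquad m(M)=\int_Kh_M^a\,dy .
\]
The model space is $\R^n$ with the measure $d\mu=\|y\|_K^{-n-a}dy$. In polar coordinates,
\begin{equation}\label{mu}
\mu(\{h_M>1\})=\ps\,m(M).
\end{equation}
In particular, for a unit vector $e$ and $t>0$,
\begin{equation}\label{muhalf}
\mu(\{y\cdot e\ge t\})=\ps\left(\frac{w(e)}t\right)^a,\qquad w(e):=\left(\int_K(y\cdot e)_+^a\,dy\right)^{\frac1a}.
\end{equation}

We begin with the transport estimate for one cell.

\begin{lemma}\label{cell}
Let $A$ be a non-empty intersection of finitely many open half-spaces, with outer normal $\nu_A$. Let $B$ be a closed convex set such that $0\notin B$, $\mu(B)>0$ and $h_B(\nu_A)<\infty$ on each facet of $A$. If $f\ge0$ is Lipschitz with compact support, then
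\[
-\int_{\partial A}f^{\ps}h_B(\nu_A)\,d\Hh\le a^{-\frac na}\,\mu(B)^{-\frac1a}\,D(A)^{1+\frac1a}.
\]
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$ on $A$. We may also assume that $B$ is bounded, since we can apply the result to $B\cap R\bo$, whose support function is smaller, and let $R\to\infty$.

Put $F=f^{p^*}1_A$ and $G=\theta\|y\|_K^{-qn}1_B$, with $\theta>0$ chosen so that $\int F=\int G$. By the theorems of Brenier and McCann \cite{Br,Mc}, there is a convex function $\phi:\R^n\to\R$ with $\nabla\phi\in B$ almost everywhere, such that $\nabla\phi$ pushes $F\,dx$ to $G\,dy$ and $F=G(\nabla\phi)\det\nabla^2\phi$ almost everywhere on $\{F>0\}$. Here $\nabla^2\phi$ is the Aleksandrov Hessian, and we write $\Delta\phi$ for its trace. The arithmetic-geometric mean inequality gives
\[
n\theta^{1-\frac1n}\mu(B)=n\int G^{1-\frac1n}\,dy=n\int_AF^{1-\frac1n}(\det\nabla^2\phi)^{\frac1n}\,dx\le\int_Af^{\ps}\Delta\phi\,dx .
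\]
The mollifications $\phi_\varepsilon$ satisfy $\nabla\phi_\varepsilon\in B$ and $0\le\Delta\phi_\varepsilon\to\Delta\phi$ almost everywhere. Integrating by parts for $\phi_\varepsilon$ and using Fatou's lemma, we get
\[
\int_Af^{\ps}\Delta\phi\,dx\le\int_{\partial A}f^{\ps}h_B(\nu_A)\,d\Hh-\ps\int_Af^{\ps-1}\nabla f\cdot\nabla\phi\,dx .
\]
Since $-\nabla f\cdot\nabla\phi\le h_K(-\nabla f)\|\nabla\phi\|_K$, H\"older's inequality bounds the last term by $\ps D(A)^{1/p}\tau$, where
\[
\tau^q=\int F\,\|\nabla\phi\|_K^q\,dx=\int G\,\|y\|_K^q\,dy=\theta\mu(B).
\]
Therefore
\[
-\int_{\partial A}f^{\ps}h_B(\nu_A)\,d\Hh\le\ps D(A)^{\frac1p}\tau-n\mu(B)^{\frac1n}\tau^{1+\frac an}.
\]
The maximum of the right-hand side over $\tau\ge0$ is the stated bound.
\end{proof}

Let $H$ be an open half-space with inner unit normal $e$. By Lemma \ref{cell} with $A=H$ and $B=\{y\cdot e\ge w(e)\}$, and by approximation,
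\begin{equation}\label{deficit}
\delta_H(f):=b\,D(H)^{1+\frac1a}-w(e)\int_{\partial H}f^{\ps}d\Hh\ \ge0 .
\end{equation}
This is Nazaret's inequality. Given $C\in\mathcal C^n$ and a non-negative $f\in\dot W^{1,p}(C^c)$, we write $D=D(C^c)$ and
\[
\Phi(M)=m(M)^{\frac1a}\int_{\partial C}f^{\ps}\|\nu_C\|_M\,d\Hh,\qquad M\in\M .
\]
The next theorem is the central tool of the paper. The term $\delta_H(f)$ in it serves to identify the cases of equality.

\begin{theorem}\label{key}
Let $C\in\mathcal C^n$, let $f\in\dot W^{1,p}(C^c)$ be non-negative, and let $H$ be an open half-space disjoint from $C$. Then there is $M\in\M$ such that
\begin{equation}\label{keyineq}
\Phi(M)+\delta_H(f)\le b\,D^{1+\frac1a}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the two partitions.} Suppose first that $C=P$ is a polytope and that $f$ is Lipschitz with compact support. Let $H_1=H$, and let $H_2,\dots,H_l$ be the open half-spaces beyond the facets of $P$, omitting $H$ if it is one of them. Write
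\[
H_j=\{x\cdot\nu_j>c_j\},\quad |\nu_j|=1,\quad \Pi_j=\partial H_j ,
\]
and define
\[
P_0=\R^n,\qquad P_j=P_{j-1}\setminus H_j,\qquad A_j=H_j\cap\inte P_{j-1}.
\]
The hyperplanes $\Pi_j$ are distinct and $P_l=P$. Each $A_j$ is non-empty: $A_1=H$, and for $j\geq2$ it contains the points just beyond the relative interior of the corresponding facet. The cells $A_j$ partition $P^c$ up to a null set. Fix $\varepsilon>0$ and put
\[
m_j=\ps\,\frac{D(A_j)+\varepsilon/l}{D+\varepsilon},\qquad\text{so that}\qquad\sum_jm_j=\ps .
\]
We choose $t_1,\dots,t_l>0$ successively so that the convex sets
\[
B_j=\{y:\ y\cdot\nu_j\ge t_j\ \text{ and }\ y\cdot\nu_i\le t_i\text{ for all }i<j\}
\]
satisfy $\mu(B_j)=m_j$. This is possible because the constraints with $i<j$ define a neighborhood of the origin, so that $\mu(B_j)$ varies continuously from $\infty$ to $0$ as $t_j$ runs through $(0,\infty)$. Let
\[
M=\conv\{0,\nu_1/t_1,\dots,\nu_l/t_l\}.
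\]
Up to a null set, $\{h_M>1\}$ is the disjoint union of the $B_j$. By \eqref{mu},
\begin{equation}\label{Mprops}
m(M)=1,\qquad\text{and clearly}\quad\|\nu_j\|_M\le t_j .
\end{equation}

\emph{Step 2: the interior faces cancel.} Put $\sigma_0=0$ and
\[
\sigma_j=\sum_{i\le j}t_i\int_{\Pi_i\cap P_j}f^{\ps}d\Hh .
\]
Up to a null set, $\partial A_j$ consists of $\Pi_j\cap P_j$, with outer normal $-\nu_j$, and of the sets $\Pi_i\cap(P_{j-1}\setminus P_j)$ for $i<j$, with outer normals $\nu_i$. Since $h_{B_j}(-\nu_j)\le-t_j$ and $h_{B_j}(\nu_i)\le t_i$, Lemma \ref{cell} gives
\[
\sigma_j-\sigma_{j-1}\le-\int_{\partial A_j}f^{\ps}h_{B_j}(\nu_{A_j})\,d\Hh\le a^{-\frac na}m_j^{-\frac1a}D(A_j)^{1+\frac1a}.
\]
For $j=1$ we keep the deficit. By \eqref{muhalf} we have $a^{-n/a}m_1^{-1/a}=b\,t_1/w(\nu_1)$, and $t_1\ge w(\nu_1)$ because $m_1\le\ps$. Hence
\[
a^{-\frac na}m_1^{-\frac1a}D(A_1)^{1+\frac1a}-\sigma_1=\frac{t_1}{w(\nu_1)}\,\delta_H(f)\ge\delta_H(f).
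\]
The choice of $m_j$ ensures that
\[
a^{-\frac na}m_j^{-\frac1a}D(A_j)^{1+\frac1a}\le b\,(D+\varepsilon)^{\frac1a}D(A_j).
\]
We sum over $j$. Since $\Phi(M)\le\sigma_l$ by \eqref{Mprops}, we obtain
\begin{equation}\label{poly}
\Phi(M)+\delta_H(f)\le b\,(D+\varepsilon)^{1+\frac1a},\qquad m(M)=1 .
\end{equation}

\emph{Step 3: passage to the limit.} If $m(M)=1$ and $z\in M\setminus\{0\}$, then $|z|\,w(z/|z|)\le1$. Thus the family $\{M\in\M:m(M)=1\}$ is uniformly bounded, and it is compact by Blaschke's selection theorem. If $M_k\to M$ in this family and $\eta>0$, then $\|\cdot\|_{M_k}\ge\|\cdot\|_{M+\eta\bo}$ for large $k$. The function $\|\cdot\|_{M+\eta\bo}$ is continuous and increases to $\|\cdot\|_M$ as $\eta\downarrow0$.

Now let $C$ be arbitrary and let $f$ be Lipschitz with compact support. Replacing $C$ by its intersection with a large ball changes no term of \eqref{keyineq}, so assume that $C$ is bounded. Take polytopes $P_k\subset C$ converging to $C$, and let $M_k$ be given by \eqref{poly} for $P_k$ and $\varepsilon=1/k$. Along a subsequence, $M_k\to M$. By \eqref{weak},
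\[
\int_{\partial C}f^{\ps}\|\nu_C\|_{M+\eta\bo}\,d\Hh+\delta_H(f)\le b\,D^{1+\frac1a}.
\]
Letting $\eta\downarrow0$ gives \eqref{keyineq} with $m(M)=1$.

For general $f$, take Lipschitz approximations $f_k$ as in Section \ref{sec:pre}, with corresponding sets $M_k$. We have $\delta_H(f_k)\to\delta_H(f)$ by the continuity of the trace on $H$. The same argument applies, with Fatou's lemma in place of \eqref{weak}.
\end{proof}

The next lemma describes the model functions.

\begin{lemma}\label{model}
{\rm(i)} If $M\in\M$, $C=M^\circ$ and $f=\|x\|_K^{-a}$, then $f\in\dot W^{1,p}(C^c)$ and
\[
\int_{\partial C}f^{\ps}h_C(\nu_C)\,d\Hh=(n+a)\,m(M),\qquad\Phi(M)=b\,D^{1+\frac1a}.
\]

{\rm(ii)} Let $K=\bo$, and let $f\ge0$ satisfy $\|f\|_r>0$. If $\delta_H(f)=0$ for every open half-space $H$ disjoint from $C$, then $f=\lambda|x-x_0|^{-a}$ with $\lambda>0$ and $x_0\in\inte C$.
\end{lemma}

\begin{proof}
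(i) We have $f\in L^{p^*}(C^c)$ because $ap^*=qn>n$. The first identity is \eqref{radial} with $G=\|x\|_K^{-n-a}h_M^a$, since $h_M=1$ on $\partial C$. As $h_K(\nabla\|x\|_K)=1$ almost everywhere, \eqref{mu} gives
\[
D=a^p\mu(C^c)=a^{p-1}(n+a)\,m(M).
\]
Since $(p-1)(a+1)=n-1$, both sides of the second identity equal $(n+a)m(M)^{1+1/a}$.

(ii) By (i) for a half-space, \eqref{deficit} is the inequality \eqref{classical} with its best constant. By the classification in \cite{MN} recalled in the introduction, on each $H$ either $f=0$ or $f=\lambda_H|x-x_H|^{-a}$ with $\lambda_H>0$ and $x_H\notin\overline H$. If two half-spaces overlap, the two expressions agree on an open set, so they have the same parameters. The half-spaces cover $C^c$. Since $\Omega_C\ne0$, the set $C$ is not a slab, and so $C^c$ is connected. Hence $f=\lambda|x-x_0|^{-a}$ on $C^c$, and $x_0$ lies in no $\overline H$. This means that $x_0\in\inte C$.
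\end{proof}

We now bound $\Phi(M)$ from below. Put
\[
J_0=J_\bo(\bo)=\omega_n^{\frac1n}\left(\frac{n+a}{n\omega_n}\right)^{\frac1a},\qquad\text{so that}\qquad\A_{n,p}^{\ps}=n^{\frac1n}\,b\,J_0 .
\]
Among sets of given volume, the integral of $\|y\|_L^a$ is smallest on a dilate of $L$. So if $\vol(K)=\omega_n$ and $L$ is a convex body with $0\in\inte L$, then
\begin{equation}\label{bathtub}
\int_K\|y\|_L^a\,dy\ge\frac{n\omega_n}{n+a}\left(\frac{\omega_n}{\vol(L)}\right)^{\frac an},
\end{equation}
with equality only if $L$ is a dilate of $K$.

\begin{lemma}\label{holder}
Let $f\ge0$, and let $M\in\M$ satisfy $\Phi(M)<\infty$.

{\rm(i)} One has $\|f\|_r^{\ps}\le n^{\frac1n}J_K(M)\,\Phi(M)$.

{\rm(ii)} If $f$ is balanced and $\vol(K)=\omega_n$, then $\|f\|_r^{\ps}\le n^{\frac1n}J_0\,\Phi(M)$. If equality holds and $\|f\|_r>0$, then $M^\circ$ is a dilate of $K$.
\end{lemma}

\begin{proof}
(i) We use H\"older's inequality as in Lutwak's treatment of affine surface area \cite{Lu}. The trace vanishes almost everywhere on $\{\|\nu_C\|_M=\infty\}$, so
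\[
\int_{\partial C}f^r\kappa_C^{\frac1{n+1}}d\Hh\le\left(\int_{\partial C}f^{\ps}\|\nu_C\|_M\,d\Hh\right)^{\frac n{n+1}}\left(\int_{\partial C}\|\nu_C\|_M^{-n}\kappa_C\,d\Hh\right)^{\frac1{n+1}}.
\]
By \eqref{gauss}, the last integral is at most $n\vol(M)$. Therefore
\begin{equation}\label{hol}
\|f\|_r^{\ps}\le(n\vol(M))^{\frac1n}\int_{\partial C}f^{\ps}\|\nu_C\|_M\,d\Hh ,
\end{equation}
which is (i).

(ii) Let $L\subset M^\circ$ be a convex body and let $s$ be as in \eqref{BS}. Then
\[
\|u\|_{(L-s)^\circ}=h_L(u)-s\cdot u\le\|u\|_M-s\cdot u .
\]
Apply \eqref{hol} to $(L-s)^\circ$. The linear term integrates to zero because $f$ is balanced, and we get
\[
\|f\|_r^{\ps}\le\left(\frac{n\omega_n^2}{\vol(L)}\right)^{\frac1n}\int_{\partial C}f^{\ps}\|\nu_C\|_M\,d\Hh .
\]
If $M^\circ$ is unbounded, $\vol(L)$ can be arbitrarily large, and so $\|f\|_r=0$. Otherwise we take $L=M^\circ$ and apply \eqref{bathtub}, whose left-hand side is then $m(M)$.
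\end{proof}

The threshold $p=\frac{n+1}2$ comes from the convexity of $t\mapsto t^a$ in the following lemma.

\begin{lemma}\label{moment}
Let $K=-K$ and $\vol(K)=\omega_n$. Then
\[
\Lambda_K=\sup_{\M}J_K\le\max\{1,2^{\frac{1-a}a}\}\,J_0 .
\]
For $K=\bo$, the maximizers of $J_\bo$ are the balls centered at the origin if $a>1$, and all closed balls containing the origin if $a=1$. If $a<1$, no set with the origin in its interior is a maximizer, and in particular $\Lambda_\bo>J_0$.
\end{lemma}

\begin{proof}
We may assume that $\vol(M)>0$. Let $M_s=\frac12(M-M)$. By the symmetry of $K$,
\[
m(M)=\int_K\frac{h_M(y)^a+h_M(-y)^a}2\,dy\ge\min\{1,2^{a-1}\}\,m(M_s).
\]
By \eqref{bathtub} with $L=M_s^\circ$, by \eqref{BS}, and by the Brunn-Minkowski inequality $\vol(M_s)\ge\vol(M)$,
\[
m(M_s)\ge\frac{n\omega_n}{n+a}\left(\frac{\vol(M_s)}{\omega_n}\right)^{\frac an}\ge\frac{n\omega_n}{n+a}\left(\frac{\vol(M)}{\omega_n}\right)^{\frac an}.
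\]
This proves the bound.

Let $K=\bo$, $a\ge1$ and $J_\bo(M)=J_0$. Equality in \eqref{bathtub} shows that $M_s$ is a ball, and equality in the Brunn-Minkowski inequality shows that $M$ is a translate of $M_s$. If $a>1$, strict convexity forces $h_M$ to be even. If $a=1$, translations that keep the origin in $M$ do not change $m(M)$. Finally, if $a<1$ and $0\in\inte M$, the function $z\mapsto m(M+z)$ is strictly concave near $z=0$, so it has no minimum there.
\end{proof}

The last lemma is the argument of \cite{HJM,DHJM}, applied on $C^c$.

\begin{lemma}\label{centroid}
For every non-zero $f\in\dot W^{1,p}(C^c)$ there is a convex body $K=-K$ with $\vol(K)=\omega_n$ and
\[
\|h_K(\nabla f)\|_{L^p(C^c)}\le\E_p(f).
\]
It can be chosen so that equality holds only if $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
Since $C$ is convex, each component of the intersection of a line with $C^c$ is unbounded. So if $\xi\ne0$ and $\xi\cdot\nabla f=0$, then $f\in L^{p^*}$ forces $f=0$. Thus $\xi\mapsto\|\xi\cdot\nabla f\|_{L^p(C^c)}$ is a norm. Its unit ball $Q$ satisfies
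\[
\E_p(f)=\gamma_{n,p}^{-\frac1p}\left(\frac{\omega_n}{\vol(Q)}\right)^{\frac1n}.
\]
By Fubini's theorem,
\[
\int_{C^c}h_{\Gamma_pQ}(\nabla f)^p\,dx=\frac{n+p}{n\gamma_{n,p}\vol(Q)}\int_Q\|z\|_Q^p\,dz=\frac1{\gamma_{n,p}} .
\]
Take for $K$ the dilate of $\Gamma_pQ$ with volume $\omega_n$, and apply \eqref{BP}.
\end{proof}

\section{Proof of Theorems \ref{thmp} and \ref{thmnorm}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thmnorm}]
The functional $J_K$ is invariant under dilations and continuous on the compact family $\{m(M)=1\}$, so it attains its maximum. For each open half-space $H$ disjoint from $C$, Theorem \ref{key} and Lemma \ref{holder}(i) give
\begin{equation}\label{chain1}
\|f\|_r^{\ps}\le n^{\frac1n}\Lambda_K\left(b\,D^{1+\frac1a}-\delta_H(f)\right).
\end{equation}
This implies \eqref{norm}.

Let $M$ maximize $J_K$, and let $C=M^\circ$ and $f=\|x\|_K^{-a}$. We show in the appendix that equality holds in \eqref{hol} for this triple. By Lemma \ref{model}(i), equality then holds in \eqref{norm}. Translating the pair or multiplying $f$ by a positive constant preserves equality.

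Conversely, let $K=\bo$ and suppose that equality holds for some $f\ne0$. Then $\|f\|_r>0$, and \eqref{chain1} shows that $\delta_H(f)=0$ for all $H$. By Lemma \ref{model}(ii) we may assume that $f=|x|^{-a}$ and $0\in\inte C$. Lemmas \ref{holder}(i) and \ref{model}(i), applied to $M=C^\circ$, give
\[
\|f\|_r^{\ps}\le n^{\frac1n}J_\bo(C^\circ)\,b\,D^{1+\frac1a}.
\]
Hence $C^\circ$ is a maximizer. If $p>\frac{n+1}2$, then $0\in\partial C^\circ$ by Lemma \ref{moment}, and so $C$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Replacing $f$ by $|f|$ changes neither side of \eqref{main}, so let $f\ge0$ and $f\ne0$. Let $K$ be the body of Lemma \ref{centroid}. For all $M\in\M$ with $\Phi(M)<\infty$ we have
\begin{equation}\label{lower}
\|f\|_r^{\ps}\le n^{\frac1n}J_0\,\Phi(M).
\end{equation}
This follows from Lemmas \ref{holder}(i) and \ref{moment} if $a\ge1$, and from Lemma \ref{holder}(ii) if $a<1$ and $f$ is balanced. By Theorem \ref{key}, for every $H$ disjoint from $C$,
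\begin{equation}\label{chain2}
\|f\|_r^{\ps}\le n^{\frac1n}J_0\left(b\,D^{1+\frac1a}-\delta_H(f)\right)\le\A_{n,p}^{\ps}\,\E_p(f)^{\ps}.
\end{equation}
This proves \eqref{main}.

Suppose that equality holds. By Lemma \ref{centroid}, $K$ is an ellipsoid. After a volume-preserving linear change of variables we may assume that $K=\bo$. By \eqref{chain2}, $\delta_H(f)=0$ for all $H$. By Lemma \ref{model}(ii), after a translation, $f=\lambda|x|^{-a}$ and $0\in\inte C$. Lemma \ref{model}(i) now shows that equality holds in \eqref{lower} for $M=C^\circ$. If $a<1$, then $C$ is a ball centered at the origin, by Lemma \ref{holder}(ii). If $a\ge1$, then $J_\bo(C^\circ)=J_0$. By Lemma \ref{moment}, $C^\circ$ is then a dilate of $\bo+v$, where $v=0$ if $a>1$ and $|v|\le1$ if $a=1$. Since
\[
(\bo+v)^\circ=\{x:|x|+v\cdot x\le1\},
\]
the pair $(C,f)$ has the form \eqref{extremals}. A signed extremal does not change sign, because its modulus is positive and continuous on the connected set $C^c$.

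For the converse, affine invariance allows us to take $T=I$ and $x_0=0$. If $v=0$, the function is balanced, and a direct computation gives
\[
\|f\|_r=\A_{n,p}\|\nabla f\|_{L^p(C^c)}.
\]
If $a=1$, the same identity holds for all $|v|\le1$, by Theorem \ref{thmnorm} and Lemma \ref{moment}. By \eqref{jensen}, it forces equality in \eqref{main}.

Finally, let $a<1$ and drop the balancing condition. Since $\Lambda_\bo>J_0$, an extremal pair of Theorem \ref{thmnorm} for $K=\bo$ satisfies
\[
\|f\|_r>\A_{n,p}\|\nabla f\|_{L^p(C^c)}\ge\A_{n,p}\E_p(f).
\]
On the other hand, \eqref{norm} and Lemmas \ref{moment} and \ref{centroid} give \eqref{main} for all $f$ with the extra factor $2^{\frac{1-a}{a\ps}}=2^{\frac{1-a}{n+a}}$.
\end{proof}

Theorem \ref{thm2} is the case $p=2$ of Theorem \ref{thmp}.

\section{Further comments}\label{sec:end}

Theorem \ref{key} is sharp on every convex set. Let $0\in\inte C$ and $f=\|x\|_K^{-a}$, and put $d\rho=f^{\ps}h_C(\nu_C)\,d\Hh$. For any $M\in\M$ we have $\|\nu_C\|_M\ge h_C(\nu_C)/h_M$ on $\partial C$, and $\int h_M^a\,d\rho\le(n+a)m(M)$ by \eqref{radial}. H\"older's inequality and Lemma \ref{model}(i) then give
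\[
\Phi(M)\ge(n+a)^{-\frac1a}\rho(\partial C)^{1+\frac1a}=b\,D^{1+\frac1a}.
\]
When $C$ is a half-space, Theorem \ref{key} reduces to Nazaret's inequality, which is the starting point of \cite{DHJM}.

The classical affine isoperimetric inequality for symmetric bodies is a special case of our inequality for norms. Take $a\ge1$, $K=C=-C$ of volume $\omega_n$, and $f=\|x\|_C^{-a}$. Then \eqref{norm} and Lemma \ref{moment} become $\Omega_C(\partial C)\le n\omega_n$. Convexity cannot be dropped from \eqref{main}. Outside two disjoint balls there are functions with non-zero trace that are supported between the balls and constant in the direction joining the centers. Their affine energy is zero.

The energy increases when $C^c$ is replaced by $\R^n$. So for $p\le\frac{n+1}2$, inequality \eqref{main} bounds the restriction of any $f\in\dot W^{1,p}(\R^n)$ to any convex hypersurface. The constant stays sharp, as $\min\{1,|x|^{-a}\}$ shows. For $p=2$ and $n\ge3$, duality turns this into a sharp Hardy-Littlewood-Sobolev inequality,
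\[
\iint_{\partial C\times\partial C}\frac{g(x)g(y)}{|x-y|^{n-2}}\,d\Omega_C(x)\,d\Omega_C(y)\le(n\omega_n)^{\frac{(n+1)(n-2)}{n(n-1)}}\|g\|^2_{L^{t}(\Omega_C)},
\]
where $t=\frac{2n(n-1)}{n^2-n+2}$. Equality holds for constant functions on spheres.

Theorem \ref{thm2} also bounds the first exterior Steklov eigenvalue of a convex body with positive curvature. Writing $d\Hh=\kappa_C^{-1/(n+1)}d\Omega_C$ and applying H\"older's inequality, we get, for $n\ge3$,
\[
\inf_{f\in\dot W^{1,2}(C^c)}\frac{\int_{C^c}|\nabla f|^2\,dx}{\int_{\partial C}f^2\,d\Hh}\ge(n-2)\left(\frac1{n\omega_n}\int_{\partial C}\kappa_C^{-\frac{n-2}2}\,d\Hh\right)^{-\frac2{n(n-1)}},
\]
with equality for balls.

One question is left open. For $p>\frac{n+1}2$ and unbalanced functions, Theorem \ref{thmnorm} gives the best constant for each fixed norm as the value of a geometric maximum problem, which we have not evaluated in closed form. For the affine energy in that case we have only shown that the best constant is larger than $\A_{n,p}$ and at most $2^{\frac{1-a}{n+a}}\A_{n,p}$.

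\section{Appendix}

Let $M$ maximize $J_K$, and let $C=M^\circ$ and $f=\|x\|_K^{-a}$. We prove that equality holds in \eqref{hol}. The variation we use is the logarithmic family of convex hulls of \cite{HLYZ}. The origin may lie on $\partial M$, so we give the details.

For $\varphi\in C(\s)$ and $t\in\R$, define
\[
M_t=\conv\{e^{t\varphi(z/|z|)}z:z\in M\}\in\M,
\]
where the origin is sent to itself. Then
\[
n\vol(M_t)\ge\int_{\s}e^{nt\varphi}\,h_C^{-n}\,du,\qquad h_{M_t}(y)=\max_{z\in M}e^{t\varphi(z/|z|)}\,y\cdot z ,
\]
with equality in the first relation at $t=0$. The function $h_{M_t}$ lies between $e^{-|t|\|\varphi\|_\infty}h_M$ and $e^{|t|\|\varphi\|_\infty}h_M$. For almost every $y$ with $h_M(y)>0$, the maximum at $t=0$ is attained only at $z=\nabla h_M(y)\neq0$. Its direction is the normal of $C$ at the boundary point $y/h_M(y)$. For such $y$,
\[
\frac d{dt}\Big|_{t=0}h_{M_t}(y)=\varphi\big(\nu_C(y/h_M(y))\big)\,h_M(y).
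\]
The function
\[
t\mapsto\left(\int_{\s}e^{nt\varphi}h_C^{-n}\,du\right)^{\frac1n}m(M_t)^{-\frac1a}
\]
has a maximum at $t=0$. We differentiate it by dominated convergence and use \eqref{radial}. The result is
\begin{equation}\label{EL}
\int_{\partial C}\varphi(\nu_C)\,f^{\ps}h_C(\nu_C)\,d\Hh=c\int_{\s}\varphi\,h_C^{-n}\,du,\qquad c=\frac{(n+a)\,m(M)}{n\vol(M)} .
\end{equation}
This is an identity between finite measures on $\s$, so it holds for all Borel functions $\varphi\ge0$.

Since $f^{\ps}h_C(\nu_C)>0$, it follows that the preimage under $\nu_C$ of a null set is a null set. Hence, for almost every $x\in\partial C$, the vector $\nu_C(x)$ is an outer normal at no other point. Given a compact set $\beta\subset\partial C$, we may therefore take $\varphi=1_{N(\beta)}h_C^n$ in \eqref{EL} and obtain
\[
\int_\beta f^{\ps}h_C(\nu_C)^{n+1}\,d\Hh=c\,\Hh(N(\beta)).
\]
Thus $\kappa_C=c^{-1}f^{\ps}h_C(\nu_C)^{n+1}$ almost everywhere. Put $I=\int_{\partial C}f^{\ps}h_C(\nu_C)\,d\Hh$. By \eqref{EL} with $\varphi=1$ we have $I=c\,n\vol(M)$. Since $r+\frac{\ps}{n+1}=\ps$, we conclude that
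\[
\|f\|_r^{\ps}=\left(c^{-\frac1{n+1}}I\right)^{\frac{n+1}n}=(n\vol(M))^{\frac1n}\,I .
\]
As $h_C=\|\cdot\|_M$, this is equality in \eqref{hol}.

\end{document}
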